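\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand*{\bra}[1]{\ensuremath{\langle #1|}}
\newcommand*{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\hat{\mathcal I}}

\begin{document}
\title{Hybrid quantum repeater at channel capacity from resonant qubit-field interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a hybrid quantum repeater that reaches the ultimate rate of a chain of lossy fibers. It uses coherent light, resonant Jaynes-Cummings interactions, single-atom operations, and one homodyne measurement per pulse. With registers of $k$ atoms, the yield per pulse is within $O(k^24^{-k})$ of the capacity $C=-\log_2(1-\eta)$ at every link transmissivity $\eta$. We also prove that hybrid schemes whose pulse amplitudes lie on a line, which include all two-state schemes, cannot exceed $C/2$, and that phase-encoded schemes stay below $0.65\,C$. At $\eta=1/2$, four atoms per register suffice to pass both limits. With ideal nodes we obtain $4.7\times10^{3}$ pairs per second ($F>0.999$) over $900$ km using $59$ stations, whereas the earlier resonant proposal gives $3.6\times10^{-3}$ using $2999$. The price is a larger memory, a brighter carrier field, and a collective decoding step.
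\end{abstract}
\maketitle

\section{Introduction}

Photon loss is the main obstacle to sharing entanglement between distant laboratories. Even with unlimited classical communication, a fiber of transmissivity $\eta$ provides at most
\begin{equation}
 C=-\log_2(1-\eta)
\end{equation}
Bell pairs per optical mode \cite{PLOB}. A quantum repeater \cite{Briegel} cuts the fiber into short links. The end-to-end capacity of a chain of equal links is again $C$, where $\eta$ now refers to one link \cite{Pirandola19}. This is the benchmark for any repeater architecture.

The hybrid repeater of van Loock {\it et al.} \cite{Loock} entangles material qubits by means of coherent pulses and homodyne detection. Later work improved the measurement \cite{Loock2}, introduced other cavity interactions \cite{Gonta}, and extended the phase encoding to qudits \cite{Bergmann}. Azuma and co-workers found the optimal performance of several classes of protocols with two pulse states \cite{Azuma}. Bern\'ad \cite{Bernad} assembled a complete hybrid repeater from resonant qubit-field interactions. It delivers pairs with fidelity $F>0.999$, but recurrence purification makes it slow: over $900$ km it produces $3.6\times10^{-3}$ pairs per second and needs $3000$ links.

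Rates near $C$ have so far been associated with other resources. The original achievability argument uses two-mode squeezed light and reverse hashing \cite{RCI,DW}, and its finite-block version is given in Ref.~\cite{Mele}. Winnel {\it et al.} \cite{Winnel} reach $C$ by iterating collective nondemolition measurements of photon number. Mandal {\it et al.} \cite{Mandal} construct efficient codes for the smaller unassisted capacity, which vanishes for $\eta\leqslant1/2$. Closest to our aim, Dhara, Jiang, and Guha \cite{Dhara} entangle cavity-coupled qubit registers through Gottesman-Kitaev-Preskill states. Their rate stays about one Bell pair per mode below capacity, so that it is near-optimal only at low loss.

In this paper, we show that the elementary operations of Ref.~\cite{Bernad} suffice to close the gap at every $\eta$. For registers of $k$ atoms we derive a yield $I$ in closed form, which satisfies $I\geqslant C-O(k^24^{-k})$. A chain of $\ell$ links, with $n$ pulses sent on each, then delivers
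\begin{equation}
 r<nI-\log_2(\ell/\epsilon) \label{main}
\end{equation}
Bell pairs with joint fidelity above $1-\epsilon$, for any such positive integer $r$. No event is discarded. The decisive change is that the pulse amplitudes fill a two-dimensional grid. We prove that amplitudes on a line limit the yield to $C/2$, and amplitudes on a circle to less than $0.65\,C$, whatever receiver and purification protocol are used. No refinement of the earlier encodings can therefore match the new scheme.

Several ingredients are known. Coherent-state constellations were used for bosonic channel coding in Ref.~\cite{Lacerda}. Our receiver adapts the mode-to-register transfer of Macridin {\it et al.} \cite{Macridin}, and our purification is a standard decoupling protocol \cite{Decoupling}. The new parts are the operator inequality for the finite link, Eq.~\eqref{opineq}, the repeater built on it, and the two upper bounds. As in the rate analysis of Ref.~\cite{Bernad}, memories and detectors are ideal, and decay during an atom's passage through a cavity is neglected.

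Section \ref{protocol} describes the basic interaction and the three building blocks: entanglement generation, purification, and swapping. Section \ref{performance} discusses the required resources, evaluates the rates, and proves the limits on earlier encodings.

\section{Protocol}
\label{protocol}

A distance $L$ is divided into $\ell$ links of length $L_0$. The nodes contain two-level atoms and single-mode cavities. They can displace a cavity field, measure it by homodyne detection, and rotate or read out single atoms. Fiber attenuation and reflection at the receiving cavity combine into a pure-loss channel,
\begin{equation}
 \hat V_\eta\ket{\alpha}=\ket{\sqrt\eta\,\alpha}\,\ket{\sqrt{1-\eta}\,\alpha}_E,\qquad 0<\eta<1,
\end{equation}
where $E$ is the environment. Our $\eta$ is the total transmissivity, called $\chi$ in Ref.~\cite{Bernad}. We write $\hat a=(\hat x+i\hat p)/\sqrt2$ and use the fidelity $F(\hat\rho,\hat\tau)=\|\sqrt{\hat\rho}\sqrt{\hat\tau}\|_1^2$.

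The only coupling between atoms and light is the resonant Hamiltonian $g(\hat a\hat\sigma_++\hat a^\dagger\hat\sigma_-)$. In a strong coherent field it acts as a qubit-controlled displacement \cite{Strong}. We need this fact with an error bound, which follows from an integration by parts of the kind used in Ref.~\cite{Burgarth}.

Displace the field by $\sqrt{\bar n}$ before an atom passes and by $-\sqrt{\bar n}$ afterward. With $\kappa=g/\sqrt2$, the passage is generated by
\begin{equation}
 \hat H=\hat H_0-\kappa\hat p\hat\sigma_y,\qquad
 \hat H_0=g\sqrt{\bar n}\,\hat\sigma_x+\kappa\hat x\hat\sigma_x .
\end{equation}
Let $\hat U$ and $\hat U_0$ be the corresponding propagators, and put $\hat\Gamma=-i\hat p\hat\sigma_z/\sqrt{8\bar n}$. The Pauli algebra gives
\begin{align*}
 \hat H\hat\Gamma-\hat\Gamma\hat H_0&=\hat H-\hat H_0+\hat Y,\\
 \hat Y&=-\frac{\kappa}{\sqrt{8\bar n}}\big[(\hat x\hat p+\hat p\hat x)\hat\sigma_y+\hat p^2\hat\sigma_x\big].
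\end{align*}
Inserting this into Duhamel's formula, we obtain
\begin{align*}
 \hat U(t)-\hat U_0(t)={}&\hat U(t)\hat\Gamma-\hat\Gamma\hat U_0(t)\\
 &+i\int_0^t\hat U(t-u)\hat Y\hat U_0(u)\,du .
\end{align*}
Let $\psi$ be a finite superposition of coherent states, possibly entangled with other systems, and let
\[
 M=\max_{0\leqslant u\leqslant t}\|(\hat a^\dagger\hat a+2)\hat U_0(u)\psi\| .
\]
Applied to $\hat U_0(u)\psi$, the operator $\hat p$ gives a vector of norm at most $M$. Each of $\hat p^2$ and $\hat x\hat p+\hat p\hat x$ gives at most $2M$. Hence
\begin{equation}
 \|[\hat U(t)-\hat U_0(t)]\psi\|\leqslant\frac{(1+2s)M}{\sqrt{2\bar n}},\qquad s=\kappa t. \label{JC}
\end{equation}
Up to a known rotation of the atom, $\hat U_0(t)=e^{-is\hat x\hat\sigma_x}$. The carrier phase selects the quadrature, and single-atom rotations select the Pauli operator. Thus $e^{\pm is\hat x\hat\sigma_z}$ and $e^{\pm is\hat p\hat\sigma_z}$ are available with an error that vanishes as $\bar n\to\infty$ at fixed interaction time.

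Four passages of two atoms give the geometric phase gate \cite{Spiller}
\begin{equation}
 e^{is\hat x\hat\sigma_z^{1}}e^{is\hat p\hat\sigma_z^{2}}e^{-is\hat x\hat\sigma_z^{1}}e^{-is\hat p\hat\sigma_z^{2}}=e^{-is^2\hat\sigma_z^{1}\hat\sigma_z^{2}}. \label{gate}
\end{equation}
For $s^2=\pi/4$ this is a controlled-$Z$ gate up to single-atom rotations. Every unitary on the atoms of a node can therefore be realized. We first analyze ideal controlled displacements and return to finite $\bar n$ in Sec.~\ref{swap}.

\subsection{Entanglement generation between neighboring nodes}
\label{gen}

A register consists of $k$ atoms. Put $K=2^k$ and
\[
 \hat J=\sum_{m=0}^{k-1}2^{m-1}\hat\sigma_z^{m}.
\]
The eigenvalues of $\hat J$ are the $K$ half-integers $j$ with $|j|<K/2$. Sending each atom once through the cavity, with interaction times in the ratio $1:2:4:\dots$, realizes $e^{-i\Delta\hat J\hat p}$ or $e^{i\Delta\hat J\hat x}$ for a chosen step $\Delta>0$. Every register starts in the state $\sum_j\sqrt{w_j}\ket j$, where
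\begin{equation}
 w_j=\frac{\Delta\,G(\Delta j)}{Z},\qquad G(u)=\frac{e^{-u^2/2v}}{\sqrt{2\pi v}} .
\end{equation}
Here $v>0$ is a free parameter and $Z=\Delta\sum_jG(\Delta j)$.

One attempt has three steps.

(I) Node $A$ starts from the vacuum and applies $e^{i\Delta\hat J_2\hat x}$ and then $e^{-i\Delta\hat J_1\hat p}$ with two registers. Absorbing phases into the register basis, the result is
\[
 \sum_\alpha\sqrt{w_\alpha}\,\ket{j_1,j_2}_A\ket\alpha,\qquad \alpha=\frac{\Delta(j_1+ij_2)}{\sqrt2},
\]
with $w_\alpha=w_{j_1}w_{j_2}=\Delta^2e^{-|\alpha|^2/v}/(2\pi vZ^2)$.

(II) The pulse travels to node $B$.

(III) Node $B$ applies $e^{-i\Delta\hat J\hat p}$ with one register and measures $\hat x$ by homodyne detection. Every outcome $y$ is accepted.

Step (III) maps a wave function $\varphi$ to the register state
\[
 \sum_j\sqrt{w_j}\,\varphi(y-\Delta j)\ket j=Z^{-1/2}\hat S_y\hat G_y\varphi .
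\]
The operator $\hat G_y$ multiplies by $\sqrt{G(y-x)}$, and $\hat S_y\varphi=\sqrt\Delta\sum_j\varphi(y-\Delta j)\ket j$ samples on a grid. For each $y$ the state of $ABE$ is pure, where $A$ and $B$ now denote the registers. Let $\hat\rho_y$ be its unnormalized marginal on $BE$, so that $\int\Tr\hat\rho_y\,dy=1$. Our aim is to bound $\hat\rho_y$ by an operator that acts trivially on $B$.

The main observation is that both Gaussian envelopes can be moved onto the environment, at the cost of a slightly smaller transmissivity. Define
\begin{equation}
 \lambda=\frac{v}{v+1},\qquad \mu=1+\frac1{2v},\qquad \eta'=\frac{\eta\lambda}{\mu}. \label{param}
\end{equation}
We use the unnormalized coherent states $|u)=e^{u\hat a^\dagger}\ket0$, whose wave functions are $\pi^{-1/4}\exp(-x^2/2+\sqrt2ux-u^2/2)$. Completing the square in $x$ gives
\begin{equation}
 \hat G_y|u)=f_y(u)\,\hat U_y\,|u/\sqrt\mu), \label{square}
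\end{equation}
where $f_y$ is an entire function and $\hat U_y$ is the unitary
\[
 (\hat U_y\varphi)(x)=\mu^{1/4}\varphi\Big(\sqrt\mu\Big[x-\frac{y}{2v+1}\Big]\Big).
\]
For any complex $\alpha$, put $\gamma=\alpha/\sqrt\lambda$ and
\begin{equation}
 \Xi_y(\gamma)=e^{-|\alpha|^2/2v}\,\hat G_y\ket{\sqrt\eta\,\alpha}\otimes\ket{\sqrt{1-\eta}\,\alpha}_E . \label{Xi}
\end{equation}
Since $\lambda(1+1/v)=1$, the envelope and the two coherent-state normalizations combine into $e^{-|\gamma|^2/2}$. Define an operator $\hat R_y$ on $E$ by
\[
 \hat R_y\,|\sqrt{1-\eta'}\,\gamma)=f_y(\sqrt{\eta\lambda}\,\gamma)\,|\sqrt{(1-\eta)\lambda}\,\gamma).
\]
The right-hand side is entire in $\gamma$, so its Taylor coefficients fix $\hat R_y$ on all number states. Equation \eqref{square} then gives the exact factorization
\begin{equation}
 \Xi_y(\gamma)=(\hat U_y\otimes\hat R_y)\,\hat V_{\eta'}\ket\gamma. \label{factor}
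\end{equation}

We do not need $\hat R_y$ explicitly. By Eq.~\eqref{factor}, $\|\Xi_y(\gamma)\|=\|\hat R_y\ket{\sqrt{1-\eta'}\gamma}\|$. By Eq.~\eqref{Xi} and $\int\hat G_y^2\,dy=\id$, we have $\int\|\Xi_y(\gamma)\|^2dy=e^{-\lambda|\gamma|^2/v}$. Integrating over $d^2\gamma/\pi$, we find
\begin{equation}
 \int\Tr\hat R_y\hat R_y^\dagger\,dy=(1-\eta')\frac v\lambda . \label{HS}
\end{equation}
In particular, $\hat R_y$ is a Hilbert-Schmidt operator for almost every $y$. With $\hat T_y=(\hat S_y\hat U_y\otimes\id)\hat V_{\eta'}$, the state becomes
\begin{equation}
 \hat\rho_y=\frac{\Delta^2}{2\pi vZ^3}\,\hat R_y\hat T_y\Big(\sum_\gamma\ket\gamma\bra\gamma\Big)\hat T_y^\dagger\hat R_y^\dagger, \label{rho}
\end{equation}
where the sum runs over the $K^2$ rescaled grid points.

It remains to control the two grids. Let
\[
 \vartheta(t)=\sum_{m\in\mathbb Z}e^{-\pi^2tm^2}.
\]
The points $\gamma$ have quadrature spacing $h=\Delta/\sqrt\lambda$. Extending the sum in Eq.~\eqref{rho} to the infinite grid can only increase it, and gives \cite{Janssen}
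\[
 \frac{2\pi}{h^2}\sum_{m\in\mathbb Z^2}(-1)^{m_1+m_2}e^{-\pi^2|m|^2/h^2}e^{2\pi i(m_1\hat x+m_2\hat p)/h}.
\]
Indeed, by Poisson summation the two expressions have the same expectation value in every coherent state. The last factor is unitary, so
\begin{equation}
 \sum_\gamma\ket\gamma\bra\gamma\leqslant\frac{2\pi\lambda}{\Delta^2}\,\vartheta\Big(\frac\lambda{\Delta^2}\Big)^2\id . \label{frame}
\end{equation}
Next, $\hat S_y\hat U_y$ samples at points $x_j$ with spacing $\sqrt\mu\Delta$ and weight $(\sqrt\mu\Delta)^{1/2}$. The channel $\hat V_{\eta'}$ multiplies the position by $\sqrt{\eta'}$ and adds Gaussian noise of variance $(1-\eta')/2$. Therefore
\begin{align}
 \hat T_y^\dagger\hat T_y&=\frac{\sqrt\mu\Delta}{\sqrt{\pi(1-\eta')}}\sum_j\exp\Big[-\frac{(x_j-\sqrt{\eta'}\hat x)^2}{1-\eta'}\Big]\nonumber\\
 &\leqslant\vartheta\Big(\frac{1-\eta'}{\mu\Delta^2}\Big)\id, \label{sample}
\end{align}
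where we again extended the sum and applied Poisson summation. The receiver's grid thus has to resolve only the vacuum noise of the channel.

Inserting Eqs.~\eqref{frame} and \eqref{sample} into Eq.~\eqref{rho}, and using Eq.~\eqref{HS}, we arrive at the central result. There are positive operators $\hat\omega_y\propto\hat R_y\hat R_y^\dagger$ on $E$ such that
\begin{equation}
 \hat\rho_y\leqslant\id_B\otimes\hat\omega_y,\qquad\int\Tr\hat\omega_y\,dy=q, \label{opineq}
\end{equation}
with
\begin{equation}
 q=\frac{1-\eta'}{Z^3}\,\vartheta\Big(\frac\lambda{\Delta^2}\Big)^2\vartheta\Big(\frac{1-\eta'}{\mu\Delta^2}\Big). \label{q}
\end{equation}
This holds for all $k$, $\Delta$, $v$, and $\eta$. We define the yield as $I=-\log_2q$. It is a lower bound on the min-entropy of $B$ conditioned on $E$ and $y$. Taking the trace of Eq.~\eqref{opineq} shows that $I\leqslant k$.

To estimate $Z$, note that Poisson summation bounds the sum over all half-integers from below by $1-2e^{-2\pi^2v/\Delta^2}$. If $K\Delta\geqslant2\sqrt v$, then $G$ is convex on the omitted tails, and the omitted terms are at most the corresponding integrals. Hence
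\begin{equation}
 Z\geqslant\operatorname{erf}\Big(\frac{K\Delta}{\sqrt{8v}}\Big)-2e^{-2\pi^2v/\Delta^2}. \label{Z}
\end{equation}
Now fix $\eta$ and choose
\[
 \Delta^2=\frac{1-\eta}{k},\qquad v=\frac{(1-\eta)4^k}{12k^2}.
\]
The argument of the error function is $\sqrt{3k/2}$, so $Z\geqslant1-O(4^{-k})$. For large $k$ both arguments of $\vartheta$ exceed $k/2$, so both theta factors are $1+O(4^{-k})$. Finally, $1-\eta'\leqslant1-\eta+3/(2v)$. We conclude that
\begin{equation}
 I\geqslant C-O(k^24^{-k}). \label{gap}
\end{equation}

\subsection{Entanglement purification}
\label{pur}

We now convert $n$ attempts into $r\leqslant kn$ pairs with a single classical message, following the decoupling method \cite{Decoupling}. Put $D=2^{kn}$ and $d=2^r$.

(I) Node $B$ applies a uniformly random Clifford unitary $\hat W$ to its $kn$ atoms and reads out all but $r$ of them, with result $z$.

(II) It sends $\hat W$, $z$, and the homodyne outcomes to node $A$.

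(III) Node $A$ applies the decoding unitary specified below to its $2kn$ atoms and $r$ fresh ones.

Fix the homodyne outcomes, and let $\hat\rho$ be the normalized state of all registers $B$ and all environments before step (I). Taking tensor products in Eq.~\eqref{opineq} gives $\hat\rho\leqslant\id\otimes\hat\omega$, where the average of $\Tr\hat\omega$ over the outcomes is $q^n$. The marginal $\hat\rho_E$ has finite rank, and its inverse is taken on its support.

Let $\hat\rho_z$ be the unnormalized state of the $r$ retained atoms and $E$. Node $A$ holds its purification. The state $(\id/d)\otimes\hat\rho_E$ is purified by $r$ Bell pairs together with a purification of $\hat\rho_E$. By Uhlmann's theorem, node $A$ has a unitary that brings the two purifications to their maximal overlap. This is the decoder. For fixed $\hat W$, the fidelity with $r$ Bell pairs is then at least
\[
 \sum_zF\Big(\hat\rho_z,\frac{\id}d\otimes\hat\rho_E\Big)\geqslant F\Big(\bigoplus_z\hat\rho_z,\frac{\id}D\otimes\hat\rho_E\Big),
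\]
where we used the Cauchy-Schwarz inequality.

The sandwiched R\'enyi divergence increases with its order \cite{Renyi}. Comparing the orders $1/2$ and $2$ gives $F(\hat\varrho,\hat\tau)\geqslant1/\Tr(\hat\tau^{-1/4}\hat\varrho\,\hat\tau^{-1/4})^2$ for normalized states. The fidelity is therefore at least $1/X$, with
\[
 X=D\sum_z\Tr\big(\hat P_z\hat W\tilde\rho\,\hat W^\dagger\hat P_z\big)^2,\qquad
 \tilde\rho=\hat\rho_E^{-1/4}\hat\rho\,\hat\rho_E^{-1/4},
\]
where $\hat P_z$ is the rank-$d$ projector of the readout.

Let $\hat{\mathcal F}$ exchange two copies of the registers $B$. The Clifford group is a unitary two-design \cite{Design}, so the average of $\sum_z(\hat W^\dagger\hat P_z\hat W)^{\otimes2}\hat{\mathcal F}$ has the form $c_1\id+c_2\hat{\mathcal F}$. Its traces against $\id$ and $\hat{\mathcal F}$ are $D$ and $Dd$, which gives
\[
 c_1=\frac{D-d}{D^2-1}\leqslant\frac1D,\qquad c_2=\frac{Dd-1}{D^2-1}\leqslant\frac dD .
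\]
The average of $X$ over $\hat W$ is $Dc_1\Tr(\Tr_B\tilde\rho)^2+Dc_2\Tr\tilde\rho^2$. Here $\Tr(\Tr_B\tilde\rho)^2=\Tr\hat\rho_E=1$, and
\[
 \Tr\tilde\rho^2\leqslant\Tr\big[(\id\otimes\hat\omega)\,\hat\rho_E^{-1/2}\hat\rho\,\hat\rho_E^{-1/2}\big]\leqslant\Tr\hat\omega .
\]
Averaging also over the homodyne outcomes and using the convexity of $1/X$, we obtain the unconditional fidelity
\begin{equation}
 F_{\rm link}\geqslant\frac1{1+2^rq^n}. \label{Flink}
\end{equation}

\subsection{Entanglement swapping}
\label{swap}

The gate \eqref{gate}, followed by single-atom rotations and readouts, is a complete Bell measurement. Every intermediate node performs $r$ such measurements, and one end point applies the accumulated Pauli correction. Each swap teleports $r$ qubits through one link state. This acts as a Pauli channel whose probability of no error equals the fidelity of that state \cite{Bowen}. The links are independent, and therefore
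\begin{equation}
 F\geqslant(1+2^rq^n)^{-\ell}\geqslant1-\ell\,2^{r-nI}. \label{Fchain}
\end{equation}
For $r$ as in Eq.~\eqref{main}, this is strictly larger than $1-\epsilon$. The bound refers to all $r$ pairs jointly, so it also holds for each pair.

We can now restore the exact resonant dynamics. The protocol contains a bounded number of passages. In each ideal passage the field is a superposition of coherent states of bounded amplitude, labeled by orthogonal atomic states, so $M$ is bounded. Replacing the passages one at a time shows that the trace distance between the ideal and the true output is at most the sum of the errors \eqref{JC}. This sum is $O(\bar n^{-1/2})$. Hence Eq.~\eqref{main} holds for the exact Jaynes-Cummings evolution for all sufficiently large $\bar n$.

\section{Performance and Limitations}
\label{performance}

\subsection{Experimental considerations}

An intermediate node acts as $A$ on one link and as $B$ on the other, and it needs at most $3kn+r$ atoms. By Eqs.~\eqref{main} and \eqref{gap}, a yield $r/n\geqslant C-\delta$ is reached with
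\begin{align*}
 k&=\tfrac12\log_2(1/\delta)+O(\log\log(1/\delta)),\\
 n&=\big\lceil(2/\delta)\log_2(2\ell/\epsilon)\big\rceil .
\end{align*}
The memory thus grows only logarithmically with the distance.

The scheme nevertheless demands more than that of Ref.~\cite{Bernad}, and we do not claim that it can be built today. First, the examples below need several hundred atoms per node or more, whereas Ref.~\cite{Bernad} limits a conveyor belt to $19$. Second, the carrier intensity certified by Eq.~\eqref{JC} lies many orders of magnitude above $\bar n=100$, and we assume that the Jaynes-Cummings model remains valid there. Third, we have not found a short circuit for the decoder. A general unitary on $m$ qubits takes $O(4^m)$ gates \cite{Shende}. At fixed $\delta$ this is polynomial in $\ell/\epsilon$, but the degree is large. The yields per pulse do not depend on the decoding time. The rates per second below neglect it, together with the duration of all other local operations.

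\subsection{Rate analysis}

Any protocol that uses a pure-loss channel $n$ times, with arbitrary local operations and two-way communication, obeys \cite{WTB}
\[
 r\leqslant nC+\log_26+2\log_2\frac{1+\epsilon}{1-\epsilon}
\]
at infidelity $\epsilon$. This applies to the chain, because everything on either side of one link can be regarded as a single laboratory. For large $k$, Eq.~\eqref{main} is therefore optimal at every block length, up to $\log_2(\ell/\epsilon)+O(1)$ pairs per block for $\epsilon\leqslant1/2$. On a single link our deduction from $nC$ grows as $\log_2(1/\epsilon)$, compared with $3\log_2(1/\epsilon)$ in the bound of Ref.~\cite{Mele}.

To compare with Ref.~\cite{Bernad}, we adopt its attenuation of $0.2$ dB/km, its signal speed $c=2\times10^8$ m/s, and its repetition period of $2L_0/c$ per pulse. We add $L_0/c$ for the purification message and $L/c$ for the swapping messages. The rate is then
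\begin{equation}
 R=\frac{r\,c}{(2n+1+\ell)L_0}. \label{rate}
\end{equation}

Table \ref{tab} evaluates Eqs.~\eqref{main}, \eqref{q}, \eqref{Z}, and \eqref{rate} for $L=900$ km and $\epsilon=10^{-3}$. For example, take $\eta=1/2$, $k=5$, $\Delta=1$, and $v=32$. Then $1-\eta'<0.52262$ and $Z^3>0.98603$, and the two theta factors in Eq.~\eqref{q} are below $1.0003$ and $1.0125$. This gives $q<0.537$ and $I>0.897$.

\begin{table}[t]
\caption{Guaranteed performance over $900$ km with $F>0.999$. The first four rows use $60$ links of $15$ km, with $\eta$ rounded down to $1/2$. The fifth row also includes $20\%$ reflection at the receiving cavity. The last row uses $18$ links of $50$ km. The yield $I$ and the rate $R$, in pairs per second, are rounded down.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccrrr}
$\eta$&$C$&$k$&$\Delta$&$v$&$I$&$n$&$r$&$R$\\ \hline
0.5&1&4&1&8&0.747&200&133&3800\\
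0.5&1&5&1&32&0.897&40&20&1800\\
0.5&1&5&1&32&0.897&200&163&4700\\
0.5&1&8&3/4&512&0.995&2000&1974&6400\\
0.4&0.737&5&1&32&0.666&200&117&3300\\
0.1&0.152&6&1&56&0.146&400&44&210
\end{tabular}
\end{ruledtabular}
\end{table}

The third row exceeds the rate $3.6\times10^{-3}$ of Ref.~\cite{Bernad} by a factor of more than $10^6$, with one-fiftieth as many links. The second row, with $620$ atoms per node, gains a factor of $5\times10^5$. For $\eta=1/2$ and this repetition period, no repeater can asymptotically exceed $Cc/(2L_0)\approx6667$ pairs per second. Reflection at the cavity, the main obstacle in Ref.~\cite{Bernad}, only reduces $\eta$.

\subsection{Limits of earlier encodings}
\label{limits}

We finally ask whether better measurements or better purification could bring the earlier hybrid schemes to the same rate. Consider $n$ pulses sent from $A$ to $B$. Each is emitted by a map $\ket i\to\ket i\ket{\alpha_i}$, where $\{\ket i\}$ is an orthonormal basis of the memory at $A$ and the amplitudes are bounded. Every emitted pulse is counted. Otherwise we allow arbitrary adaptive local operations and classical communication (LOCC). We treat two cases:

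(a) For each pulse the $\alpha_i$ lie on a straight line.

(b) The $\alpha_i$ lie on a circle of fixed radius $\sqrt N$.

Case (a) contains all schemes with two pulse states \cite{Loock,Loock2,Gonta,Azuma}, including Ref.~\cite{Bernad} in the coherent-state approximation used there. Case (b) contains the qudit scheme of Ref.~\cite{Bergmann}. A midpoint station, if present, counts as a node. The proof combines channel simulation \cite{PLOB} with a separable comparison operator obtained by averaging over a symmetry. A related average is used for photon-number sectors in Refs.~\cite{Falco,Pirandola26}.

Known displacements and rotations of the pulse can be undone at $B$, up to phases that $A$ can correct. We may therefore center the circle at the origin and take the line to be the real axis. In case (b), the pulse with amplitude $\sqrt Ne^{i\Theta}$ leaves the channel as
\begin{equation}
 e^{i\Theta(\hat b+\hat e)}\ket\phi_B\ket{\phi'}_E, \label{form}
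\end{equation}
where $\phi$ and $\phi'$ are fixed coherent states and $\hat b$ and $\hat e$ are the photon numbers of the two modes. In case (a), the pulse with amplitude $u/\sqrt2$ leaves as
\[
 \exp\big[-iu(\sqrt\eta\,\hat p_B+\sqrt{1-\eta}\,\hat p_E)\big]\ket0_B\ket0_E .
\]
Round $\sqrt\eta\,\hat p_B$ and $\sqrt{1-\eta}\,\hat p_E$ down to integer multiples $\zeta\hat b$ and $\zeta\hat e$ of a step $\zeta$. This gives the form \eqref{form} with $\Theta=-u\zeta$, and it changes the final fidelity by an amount that vanishes as $\zeta\to0$ at fixed $n$.

Let $P_B$ and $P_E$ be the distributions of the integers $b$ and $e$ in the states $\phi$ and $\phi'$. Once $E$ is traced out, $e$ acts as an independent classical random variable. One transmission can then be simulated exactly by LOCC from the shared state
\[
 \sum_eP_E(e)\ket{\Omega_e}\bra{\Omega_e},\quad
 \ket{\Omega_e}=\sum_b\sqrt{P_B(b)}\,\ket{b+e}_A\ket b_B .
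\]
To do so, node $A$ applies the phase $e^{i\Theta a}$ to its share $\ket a$, controlled by its memory. It measures the share in the Fourier basis $\sum_ae^{i\theta a}\ket a$ and announces $\theta$. Node $B$ removes the phase $e^{-i\theta b}$ and maps $\ket b$ to the normalized component of $\phi$ with $\hat b=b$. The remaining factor $e^{-i\theta e}$ is a global phase for each $e$. The whole protocol is thus an LOCC map on $n$ copies of this state.

From now on $a$, $b$, and $e$ are vectors in $\mathbb Z^n$ with product distributions. Choose a finite set $\mathcal A$ of values of $a=b+e$, with projector $\hat\Pi$, and a set $\mathcal E$ on which $P_E(e)\leqslant p_*$. Define
\[
 \ket{\xi_\theta}=\sum_{a\in\mathcal A}e^{i\theta\cdot a}\ket a\otimes\sum_b\sqrt{P_B(b)}\,e^{-i\theta\cdot b}\ket b .
\]
These are product vectors, and $\ket{\xi_\theta}=\sum_ee^{i\theta\cdot e}\hat\Pi\ket{\Omega_e}$. Averaging over $\theta\in[0,2\pi)^n$ shows that
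\[
 \hat\Sigma=\sum_{e\in\mathbb Z^n}\hat\Pi\ket{\Omega_e}\bra{\Omega_e}\hat\Pi
\]
is separable and has trace $|\mathcal A|$.

Purify the shared state with a copy of $e$, and split the purification into the component with $a\in\mathcal A$ and $e\in\mathcal E$ and a remainder. The marginal of the first component is at most $p_*\hat\Sigma$. LOCC maps preserve separability, and a separable state has fidelity at most $2^{-r}$ with $r$ Bell pairs. The triangle inequality therefore gives
\begin{equation}
 \sqrt F\leqslant\sqrt{2^{-r}p_*|\mathcal A|}+\sqrt{\Pr(a\notin\mathcal A)+\Pr(e\notin\mathcal E)}. \label{conv}
\end{equation}

In case (a), as $\zeta\to0$, the components of $\zeta a$ and $\zeta e$ become centered Gaussians of variances $1/2$ and $(1-\eta)/2$. For $0<t<n/2$ take
\begin{align*}
 \mathcal A&=\{a:|\zeta a|^2\leqslant n/2+t\},\\
 \mathcal E&=\{e:|\zeta e|^2\geqslant(1-\eta)(n/2-t)\}.
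\end{align*}
In the limit, Chebyshev's inequality bounds each probability in Eq.~\eqref{conv} by $n/(2t^2)$. The quantity $\zeta^n|\mathcal A|$ tends to the volume of a ball, which is at most $\pi^{n/2}e^{n/2+t}$ because $e^{-|x|^2}$ integrates to $\pi^{n/2}$. The Gaussian density bounds the limit of $\zeta^{-n}p_*$ by $[\pi(1-\eta)]^{-n/2}e^{-n/2+t}$. Hence
\begin{equation}
 \sqrt F\leqslant e^{t}\,2^{(nC/2-r)/2}+\sqrt n/t .
\end{equation}
With $t=n^{2/3}$, the fidelity tends to zero at every rate $r/n$ above
\begin{equation}
 C_{\rm line}=C/2. \label{line}
\end{equation}

In case (b), the components of $a$ and $e$ are Poisson variables with means $N$ and $(1-\eta)N$. Let $\mathcal H(N)$ be the Poisson entropy in nats. Taking the entropy-typical sets for $\mathcal A$ and $\mathcal E$ in Eq.~\eqref{conv}, we find that the fidelity tends to zero at every rate above
\begin{equation}
 C_{\rm circle}=\frac{\mathcal H(N)-\mathcal H((1-\eta)N)}{\ln2}. \label{circle}
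\end{equation}
To bound this uniformly, use $\mathcal H'(N)=\langle\ln[(m+1)/N]\rangle$, where $m$ is Poisson with mean $N$. Apply $\ln(1+z)\leqslant z-z^2/2+z^3/3$ to $z=(m-N)/(N+1)$. The second and third central moments of $m$ both equal $N$. With $u=1/(N+1)$ and $N\ln(1+1/N)\leqslant1-u/2-u^2/6$, this gives
\[
 N\mathcal H'(N)\leqslant\frac12+\frac{5u}6-\frac{4u^2}3+\frac{u^3}3 .
\]
On $[0,1]$ the cubic is largest at $u=(8-\sqrt{34})/6$, where it is below $0.643$. Integrating over $\ln N$ yields
\begin{equation}
 C_{\rm circle}<0.65\,C
\end{equation}
for all $N$ and $\eta$.

The thresholds \eqref{line} and \eqref{circle} are exact. With an unrestricted receiver, reverse hashing \cite{RCI,DW} achieves the entropy of the average transmitted state minus that of the environment. For uniformly distributed phases this is Eq.~\eqref{circle}. For a Gaussian distribution of variance $v$ on the line, the two states have symplectic eigenvalues $\sqrt{1+2v}/2$ and $\sqrt{1+2(1-\eta)v}/2$, so the difference tends to $C/2$. Finite alphabets approach both values, since the entropy is continuous at bounded energy.

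Every row of Table \ref{tab} has $I>0.74\,C$ and lies above both thresholds.

\section{Conclusions}

We have shown that a hybrid quantum repeater with coherent light, resonant qubit-field interactions, and homodyne detection can attain the capacity of a lossy repeater chain. The link uses two registers at the sender and one at the receiver. Its yield is given in closed form by Eq.~\eqref{q} and approaches capacity exponentially fast in the number of atoms per register. Purification and swapping are deterministic, and the memory grows logarithmically with the distance.

We have also determined the best asymptotic rates of the earlier encodings. Pulse amplitudes on a line reach exactly half of the capacity, and amplitudes on a circle less than $65\%$ of it. Modulating both quadratures removes this restriction.

Within the model of ideal nodes, the asymptotic yield cannot be improved further. The remaining problems concern resources: a short decoding circuit, operation at moderate carrier intensity, and the inclusion of atomic decay and detector inefficiency.

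\end{document}
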